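\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dv}{\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Pol}{\mathcal P}
\renewcommand{\Re}{\mathrm{Re}\,}

\title[Double contour integrals characterize derivative type]{Double contour integral kernels characterize biorthogonal ensembles of derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claeys and Zhang proved that a biorthogonal ensemble of derivative type with a regular and exponentially decaying weight has a correlation kernel given by a double contour integral. We show that this property characterizes the class. An $N$-point ensemble on the real line is of derivative type if and only if it has a finite rank correlation kernel of double contour integral form. The contours and amplitudes are arbitrary, and no decay is imposed. The rank is automatically finite if the kernel is analytic in one variable, or if it is continuous and the one-point function of the underlying probability measure has no zeros. As a consequence, the only orthogonal polynomial ensembles with a continuous positive weight that have such a kernel, in any coordinate, are the M\"obius images of the Gaussian, Laguerre, Jacobi and Cauchy ensembles.
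\end{abstract}

\maketitle

\section{Introduction}

An \emph{$N$-point ensemble} on an open interval $I\subseteq\R$ is a symmetric function $p\in L^1(I^N)$ with integral $1$. Probability densities are the main case, but signed densities occur in polymer models \cite{CC}, and we allow complex values. The correlation functions are
\[
\rho_n(x_1,\ldots,x_n)=\frac{N!}{(N-n)!}\int_{I^{N-n}}p(x_1,\ldots,x_N)\,\dv x_{n+1}\cdots\dv x_N\quad(n\le N),\qquad \rho_n=0\quad(n>N).
\]
A \emph{correlation kernel} is a function $K\in L^1_{\rm loc}(I^2)$, with measurable values on the diagonal, such that
\begin{equation}\label{corr}
\rho_n(x_1,\ldots,x_n)=\det[K(x_j,x_k)]_{j,k=1}^n\quad\text{a.e., for every }n\ge1.
\end{equation}
We identify kernels which agree a.e.\ on $I^2$ and a.e.\ on the diagonal.

The basic examples are the \emph{biorthogonal ensembles} \cite{Bo1},
\begin{equation}\label{BE}
p(x_1,\ldots,x_N)=\frac1{Z_N}\det[f_j(x_k)]_{j,k=1}^N\det[g_j(x_k)]_{j,k=1}^N.
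\end{equation}
If all products $f_jg_k$ are integrable, the spans of the $f_j$ and of the $g_j$ have bases $\phi_j$ and $\psi_j$ with $\int_I\phi_j\psi_k=\delta_{jk}$. Then
\begin{equation}\label{proj}
K(x,y)=\sum_{j=1}^N\psi_j(x)\phi_j(y)
\end{equation}
is a correlation kernel. It depends only on the two spans, and we call it the \emph{projection kernel}. The same ensemble has many other kernels, such as $K(y,x)$ and $h(x)K(x,y)/h(y)$; see \cite{St,Ma} on this ambiguity.

The large $N$ limit is accessible by saddle point methods when some correlation kernel has the \emph{double contour integral form}
\begin{equation}\label{DCI}
K(x,y)=\int_\Sigma\dv u\int_\Gamma\dv v\;\alpha(v)\beta(u)\,\frac{e^{-xv+yu}}{v-u}.
\end{equation}
Such formulas are known for the Gaussian and Laguerre Unitary Ensembles (GUE, LUE) with external source \cite{BH,BBP}, for products of Ginibre matrices in logarithmic variables \cite{KZ}, and for P\'olya ensembles \cite{KK,KR,Ki,FKK}. Claeys and Zhang \cite{CZ} placed these models in a single class, the \emph{biorthogonal ensembles of derivative type}
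\begin{equation}\label{DT}
\frac1{Z_N}\frac{\det[e^{a_jx_k}]_{j,k=1}^N}{\Delta(a)}\det[(-\partial)^{j-1}w(x_k)]_{j,k=1}^N,\qquad\Delta(a)=\prod_{j<k}(a_k-a_j),
\end{equation}
together with their confluent limits. For instance, $w(x)=e^{-x^2/2}$ gives the GUE with external source $a_1,\ldots,a_N$.

Put $P(z)=\prod_j(z-a_j)$ and $W(z)=\int_\R e^{zx}w(x)\,\dv x$. The first part of \cite[Theorem 1]{CZ} states that \eqref{DT} has the kernel
\begin{equation}\label{CZ}
K(x,y)=\oint_\Sigma\frac{\dv u}{2\pi i}\int_{c+i\R}\frac{\dv v}{2\pi i}\,\frac{P(v)W(v)}{P(u)W(u)}\,\frac{e^{-xv+yu}}{v-u},
\end{equation}
with $\Sigma$ encircling the $a_j$. It assumes that $w,\ldots,w^{(N-1)}$ are $O(e^{-cx})$ on $\R$ for all $c$ in an open interval containing $0$ and all $\Re a_j$. The second part states that an integral of the shape \eqref{CZ} is the kernel of an ensemble \eqref{DT}, if $W$ is analytic in a strip and satisfies $L^1$, $L^2$ and $L^\infty$ bounds on vertical lines. A closely related result was obtained earlier by Cafasso and Claeys \cite[Theorem 1.2]{CC}.

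The introduction of \cite{CZ} raises the question of which biorthogonal ensembles have a double contour integral kernel. The results above answer it only for integrals in which the derivative structure is already present: $\Sigma$ is a closed curve around $N$ poles of $\beta$, and $\alpha\beta$ is constant. They do not exclude that other contours, other amplitudes or another choice of kernel produce new ensembles. Nor do they show, for any given ensemble, that no formula \eqref{DCI} exists.

Our main result is a \textbf{converse for arbitrary contours and amplitudes} (Theorem \ref{thm:converse}), in which the ensemble is not even assumed to be biorthogonal. We also prove the \textbf{direct statement for every ensemble of derivative type that exists as a finite measure} (Theorem \ref{thm:direct}). Together they give an equivalence (Corollary \ref{cor:iff}). We then \textbf{determine the orthogonal polynomial ensembles} which have a kernel \eqref{DCI} in some coordinate (Theorem \ref{thm:OPE}).

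\section{Statement of results}

\subsection{The kernel of a general ensemble of derivative type}

We first make \eqref{DCI} precise. The contours $\Gamma$ and $\Sigma$ are countable unions of oriented rectifiable arcs in $\C$, which may intersect, and $\alpha,\beta$ are measurable functions on them. Write $\widehat\chi(z)=\int_\R e^{zx}\chi(x)\,\dv x$. We say that $K$ has the form \eqref{DCI} on $I$ if
\begin{equation}\label{weak}
\int_{I^2}K(x,y)\chi(x)\eta(y)\,\dv x\,\dv y=\int_\Sigma\dv u\int_\Gamma\dv v\;\alpha(v)\beta(u)\,\frac{\widehat\chi(-v)\widehat\eta(u)}{v-u}
\end{equation}
for all $\chi,\eta\in C_c^\infty(I)$, with an absolutely convergent right hand side.

This includes the case where \eqref{DCI} converges absolutely for all $x,y\in I$. Indeed, on a compact rectangle $|e^{-xv+yu}|$ is bounded by the sum of its values at the corners, so $K$ is continuous and Fubini's theorem gives \eqref{weak}. The weak formulation is needed because \eqref{CZ} fails to converge absolutely already for the LUE with parameter $0$.

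Let $a_1,\ldots,a_N\in\C$, not necessarily distinct, and let $\E=\ker P(\partial)$. This space is spanned by the functions $x^ke^{ax}$, where $a$ is a zero of $P$ of multiplicity greater than $k$. Another basis is $e_1,\ldots,e_N$, where $e_j(x)$ is the divided difference of $z\mapsto e^{zx}$ at $a_1,\ldots,a_j$. For $w\in W^{N-1,1}_{\rm loc}(\R)$, put
\[
D(x_1,\ldots,x_N)=\det[e_j(x_k)]_{j,k=1}^N\det[(-\partial)^{j-1}w(x_k)]_{j,k=1}^N.
\]
An ensemble on $\R$ is \emph{of derivative type} if it equals $D/Z_N$ for some such data for which $D$ is integrable and $Z_N=\int D\ne0$. For distinct $a_j$ this is \eqref{DT}.

Without exponential decay, $W$ need not be analytic near the $a_j$. We replace it there by the polynomial $T$ of degree less than $N$ such that
\begin{equation}\label{defT}
T^{(k)}(a)=\int_\R x^ke^{ax}w(x)\,\dv x\qquad\text{whenever }x^ke^{ax}\in\E .
\end{equation}

\begin{theorem}\label{thm:direct}
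Let $a_1,\ldots,a_N\in\C$ and $w\in W^{N-1,1}_{\rm loc}(\R)$.
\begin{enumerate}
\item The function $D$ is integrable with non-zero integral if and only if
\begin{equation}\label{int}
\phi\,w^{(k)}\in L^1(\R)\qquad\text{for all }\phi\in\E,\quad 0\le k\le N-1,
\end{equation}
and $W(a_j)\neq0$ for all $j$. In that case $Z_N=N!\prod_{j=1}^NW(a_j)$.
\item In that case, write $w=w_1+w_2$ with $e^{c_mx}w_m\in L^1(\R)$, for real numbers $c_1,c_2$ different from all $\Re a_j$. Then the projection kernel is
\begin{equation}\label{formula}
K(x,y)=\sum_{m=1}^2\oint_\Sigma\frac{\dv u}{2\pi i}\int_{c_m+i\R}\frac{\dv v}{2\pi i}\,\frac{P(v)\widehat w_m(v)}{P(u)T(u)}\,\frac{e^{-xv+yu}}{v-u}
\end{equation}
in the sense of \eqref{weak}, where $\Sigma$ consists of sufficiently small positively oriented circles around the zeros of $P$.
\end{enumerate}
\end{theorem}

\begin{remark}
A splitting as in (2) always exists: take $w_1=w\mathbf 1_{x>0}$, $w_2=w\mathbf 1_{x<0}$, $c_1<\min_j\Re a_j$ and $c_2>\max_j\Re a_j$. So \eqref{formula} has the form \eqref{DCI}, with $\Gamma$ a pair of lines. If the $\Re a_j$ are not all equal, we can take $w_2=0$ and a single line between them. If $\int e^{cx}|w|<\infty$ for all $c$ in an open interval containing every $\Re a_j$, then $(W-T)/P$ is analytic at the $a_j$. Then $T$ may be replaced by $W$, and we recover \eqref{CZ}.
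\end{remark}

\begin{remark}
Theorem \ref{thm:direct} covers the LUE weight $x^{N-1+\nu}e^{-x}\mathbf 1_{x>0}$ with $-1<\nu<0$, as well as weights with polynomial tails. Neither is allowed in \cite{CZ}. It also removes the $L^1$ bound from the second part of \cite[Theorem 1]{CZ}. Indeed, suppose that $W$ is analytic in $c_-<\Re z<c_+$ and that $z^{N-1}W$ is bounded in $L^2$ on the vertical lines of each closed substrip. The Paley--Wiener theorem gives $W=\widehat w$ with $e^{cx}w^{(k)}\in L^2(\R)$ for all $c\in(c_-,c_+)$ and $k\le N-1$. This implies \eqref{int} for all $a_j$ in the strip.
\end{remark}

\subsection{The converse}

We say that $K$ has \emph{rank one displacement} if
\begin{equation}\label{disp}
(\partial_x+\partial_y)K=f\otimes g
\end{equation}
for some distributions $f,g$ on $I$, possibly zero. Identities of this kind are familiar from the Airy kernel \cite{TW} and from Hankel composition operators \cite{Bot}. Every kernel of the form \eqref{DCI} satisfies \eqref{disp}, see Proposition \ref{prop:disp}, and we use nothing else about \eqref{DCI}.

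\begin{theorem}\label{thm:converse}
Let $p$ be an $N$-point ensemble on an open interval $I$. Let $K$ be a correlation kernel of $p$ which has the form \eqref{DCI}, or more generally satisfies \eqref{disp}. Assume one of the following:
\begin{enumerate}
\item[(i)] $K$ has finite rank;
\item[(ii)] $K$ is real analytic in one variable, for almost every value of the other;
\item[(iii)] $K$ is continuous, and every $x_1\in I$ can be completed to $x_1,\ldots,x_N\in I$ such that $\det[K(x_j,x_k)]_{j,k=1}^N\ne0$.
\end{enumerate}
Then $p$ is a biorthogonal ensemble of one of the following two kinds, and $K$ or its transpose is the corresponding projection kernel.
\begin{enumerate}
\item[(A)] The extension of $p$ by zero to $\R^N$ is of derivative type, with $w=0$ outside $I$.
\item[(B)] The interval $I=(x_-,x_+)$ is bounded, and $p$ is given by \eqref{BE} with $f_j=e^{a_jx}$, where the $a_j$ are distinct and $e^{a_j(x_+-x_-)}=\kappa$ does not depend on $j$. For some $0\le d\le N$,
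\[
g_j=w^{(j-1)}\quad(j\le d),\qquad g_j=e^{-a_jx}\quad(j>d),
\]
where, if $d\geq 1$, $w\in W^{d-1,1}(I)$ and $w^{(k)}(x_-)=\kappa\,w^{(k)}(x_+)$ for $k\le d-2$.
\end{enumerate}
\end{theorem}

Case (B) is the analogue of (A) on a circle, and it contains the cyclic P\'olya ensembles of \cite{KLZF}. It cannot occur on $\R$, so Theorems \ref{thm:direct} and \ref{thm:converse} give the following.

\begin{corollary}\label{cor:iff}
For an $N$-point ensemble $p$ on $\R$, the following are equivalent:
\begin{enumerate}
\item $p$ is of derivative type;
\item $p$ has a correlation kernel of finite rank and of the form \eqref{DCI};
\item $p$ has a correlation kernel of the form \eqref{DCI} which is real analytic in one variable.
\end{enumerate}
Every kernel as in (2) or (3) is given by \eqref{formula}, up to transposition.
\end{corollary}

\begin{remark}
Condition (i) holds for the projection kernel of any biorthogonal ensemble and for all its conjugates. Condition (ii) holds if \eqref{DCI} converges absolutely and one of the contours is bounded, as in \cite{CC} and in the second part of \cite[Theorem 1]{CZ}. For a probability density with a continuous kernel, (iii) says that the one-point function, computed from the continuous version of $p$, is positive throughout $I$. For such densities the converse therefore holds for \emph{every} absolutely convergent integral \eqref{DCI}.
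\end{remark}

Conditions (i)--(iii) cannot all be dropped, even for probability densities and smooth kernels.

\begin{example}\label{ex:counter}
Let $\theta$ be a smooth probability density which is positive exactly on $(0,1)$. Put $\zeta(t)=(\theta*\theta)(t-5)$ and $\varrho=\theta+\theta*\zeta$. On $I=(0,8)$ consider
\[
K(x,y)=\varrho(x)-\zeta(x-y),
\]
a kernel of the kind attached to Markov chains in \cite{Bo2}. Its rows vanish unless $x$ lies in $I_1=(0,1)$ or $I_2=(5,8)$, and on $(I_1\cup I_2)^2$ the second term is non-zero only on $I_2\times I_1$. Hence two points in $I_1$ give proportional rows, and two points in $I_2$ give equal columns. Apart from $K(x,x)=\varrho(x)$, the only non-zero principal minors are $\theta(y)\zeta(x-y)$, for $x\in I_2$ and $y\in I_1$. So $K$ is a correlation kernel of the random set $\{Y,Y+\xi\}$, where $Y$ and $\xi$ are independent with densities $\theta$ and $\zeta$. The translates of $\zeta$ are linearly independent, so the density of this ensemble has infinite rank as a function of two variables. It is therefore not of the form \eqref{BE}.

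Nevertheless $K$ has the form \eqref{DCI}. Take $G_0\in C_c^\infty((-1,17))$ equal to $1$ on $[0,16]$, and put $F(t)=-\varrho'(t)-\theta(t-105)$ and $G(t)=G_0(t)+\theta(100-t)$. For $x,y\in I$ the cross terms have disjoint supports, and
\[
K(x,y)=\int_0^\infty F(x+t)G(y+t)\,\dv t=\int_{i\R}\frac{\dv u}{2\pi i}\int_{1+i\R}\frac{\dv v}{2\pi i}\,\widehat F(v)\widehat G(-u)\frac{e^{-xv+yu}}{v-u},
\]
with absolute convergence.
\end{example}

\begin{remark}
Example \ref{ex:counter} lives on a bounded interval. We do not know whether there is a similar example with $I=\R$; its kernel would have to violate all of (i)--(iii). We also do not consider integrals in which the exponentials are replaced by eigenfunctions of a second order operator, such as those in \cite{WW}.
\end{remark}

\subsection{Orthogonal polynomial ensembles}

Let $\omega$ be a continuous positive function on an open interval $J$, with finite moments up to order $2N-2$, and consider
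\begin{equation}\label{OPE}
\frac1{Z_N}\Delta(s)^2\prod_{j=1}^N\omega(s_j)\,\dv s_j,\qquad s_1,\ldots,s_N\in J.
\end{equation}
Some of these ensembles acquire the form \eqref{DCI} only after a change of variable, so we allow any $C^1$ diffeomorphism $s=\sigma(x)$ from an interval $I$ onto $J$. A real M\"obius map $s\mapsto t$ with pole outside $J$ sends \eqref{OPE} to the ensemble of the same kind with weight $\omega(s)|\dv s/\dv t|^N$. In the next result, none of (i)--(iii) is assumed.

\begin{theorem}\label{thm:OPE}
Let $N\ge2$. The ensemble \eqref{OPE} has a correlation kernel of the form \eqref{DCI} in some coordinate $x=\sigma^{-1}(s)$ if and only if it is the image under a real M\"obius map of the ensemble with one of the weights
\begin{gather*}
e^{-s^2}\ \text{ on }\R,\qquad s^\nu e^{-s}\ \text{ on }(0,\infty),\qquad s^\mu(1-s)^\nu\ \text{ on }(0,1),\\
(1+s^2)^{-N-\nu/2}e^{b\arctan s}\ \text{ on }\R,
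\end{gather*}
where $\mu,\nu>-1$ and $b\in\R$.
\end{theorem}

\begin{example}
For $N\geq 2$ and $\omega(s)=e^{-s^4}$ on $\R$, no change of variable and no choice of kernel leads to a formula \eqref{DCI}.
\end{example}

\begin{remark}
Wolfs \cite{Wo} characterized the multiple orthogonal polynomial ensembles which are P\'olya ensembles of additive or multiplicative type. Theorem \ref{thm:OPE} concerns a single weight, but the coordinate and the exponents $a_j$ are not prescribed, and the hypothesis is on the kernel.
\end{remark}

\subsection{Outline}
Section \ref{sec:direct} contains the proof of Theorem \ref{thm:direct}. In Section \ref{sec:converse} we show that each of (i)--(iii) forces $K$ to be a projection kernel of rank $N$. We then extract the derivative structure from \eqref{disp}, which proves Theorem \ref{thm:converse}. Theorem \ref{thm:OPE} is proved in Section \ref{sec:OPE}.

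\section{Ensembles of derivative type}\label{sec:direct}

Linear independence of functions is always understood modulo null functions. We use Andr\'eief's identity $\int\det[\phi_j(x_k)]\det[\psi_j(x_k)]=N!\det[\int\phi_j\psi_k]$, valid when all $\phi_j\psi_k$ are integrable.

\subsection{Integrability}

\begin{proposition}\label{prop:int}
Let $\phi_1,\ldots,\phi_N$ be linearly independent real analytic functions on $I$, and let $\psi_1,\ldots,\psi_N$ be linearly independent measurable functions. Then $\det[\phi_j(x_k)]\det[\psi_j(x_k)]$ is non-zero on a set of positive measure. If it is integrable over $I^N$, then every $\phi_j\psi_k$ is integrable over $I$.
\end{proposition}

\begin{proof}
Expanding along one column and using induction on $N$, we see that each determinant is non-zero on a set of positive measure. The first one is analytic, hence non-zero a.e. This proves the first claim.

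The second claim is trivial for $N=1$. For $N\ge2$, regard $\phi$ and $\psi$ as column vectors, and for $\xi,\xi'\in\C^N$ put
\[
m(\xi,\xi')=\int_{I^{N-1}}\big|\det[\xi,\phi(x_2),\ldots,\phi(x_N)]\,\det[\xi',\psi(x_2),\ldots,\psi(x_N)]\big|\,\dv x_2\cdots\dv x_N .
\]
If $\xi,\xi'\neq0$, changes of basis turn them into coordinate vectors, and the first claim for $N-1$ functions gives $m(\xi,\xi')>0$. By Fatou's lemma $m$ is lower semicontinuous. By compactness and homogeneity, $m(\xi,\xi')\ge c|\xi||\xi'|$ for some $c>0$. The hypothesis says that $\int_Im(\phi(x),\psi(x))\,\dv x<\infty$, so $\int_I|\phi||\psi|<\infty$.
\end{proof}

\subsection{Partition function}
Let $\Lambda$ be the span of the functionals $h\mapsto h^{(k)}(a)$, where $a$ is a zero of $P$ of multiplicity greater than $k$. They annihilate analytic multiples of $P$. The elements of $\E$ are the functions $\phi_\lambda(x)=\lambda(z\mapsto e^{zx})$ with $\lambda\in\Lambda$.

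\begin{proposition}\label{prop:Z}
Assume \eqref{int}. For $\lambda\in\Lambda$ and every polynomial $q$ of degree less than $N$,
\begin{equation}\label{pairing}
\int_\R\phi_\lambda\; q(-\partial)w\,\dv x=\lambda(qT).
\end{equation}
Moreover, $D$ is integrable and $\int D=N!\prod_jW(a_j)$.
\end{proposition}

\begin{proof}
For $\phi\in\E$ and $k\le N-2$, both $\phi w^{(k)}$ and its derivative are integrable. Integration by parts therefore produces no boundary terms, and the left hand side of \eqref{pairing} equals $\int(q(\partial)\phi_\lambda)w$. Now $q(\partial)\phi_\lambda=\phi_{\lambda'}$, where $\lambda'(h)=\lambda(qh)$ belongs to $\Lambda$ by Leibniz's rule. By \eqref{defT}, $\int\phi_{\lambda'}w=\lambda'(T)$. This proves \eqref{pairing}.

Let $\lambda_j$ be the divided difference at $a_1,\ldots,a_j$. Andr\'eief's identity gives $\int D=N!\det[\lambda_j(z^{k-1}T)]$. For any fixed polynomial $T$ and distinct nodes, this determinant equals $\det[a_j^{k-1}T(a_j)]/\Delta(a)=\prod_jT(a_j)$. By continuity, the same holds for all nodes. Finally, $T(a_j)=W(a_j)$.
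\end{proof}

\subsection{Correlation kernel}
Let $Q(v,u)=(P(v)-P(u))/(v-u)$, a polynomial of degree $N-1$ in $v$. In the fully confluent case it appears in \cite[Corollary III.3]{Ki}.

\begin{proposition}\label{prop:K}
Assume \eqref{int} and that $W(a_j)\ne0$ for all $j$. Let $\Sigma$ bound disjoint closed discs, centered at the zeros of $P$, on which $T\neq0$. The projection kernel is
\begin{equation}\label{bezout}
K(x,y)=\oint_\Sigma\frac{\dv u}{2\pi i}\,\frac{e^{yu}}{P(u)T(u)}\;Q(-\partial_x,u)w(x).
\end{equation}
\end{proposition}

\begin{proof}
By the residue theorem, the right hand side equals $\sum_k\psi_k(x)e_k(y)$, where each $\psi_k$ is a linear combination of $w,\ldots,w^{(N-1)}$. For $z$ inside $\Sigma$,
\[
\oint_\Sigma\frac{\dv u}{2\pi i}\,\frac{e^{yu}Q(z,u)T(z)}{P(u)T(u)}=e^{yz}+P(z)T(z)\oint_\Sigma\frac{\dv u}{2\pi i}\,\frac{e^{yu}}{(z-u)P(u)T(u)} .
\]
Every $\lambda\in\Lambda$ annihilates the last term. By \eqref{pairing}, $\int\phi_\lambda(x)K(x,y)\,\dv x=\phi_\lambda(y)$. This says that $\int e_j\psi_k=\delta_{jk}$.
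\end{proof}

\subsection{Proof of Theorem \ref{thm:direct}}
If $D$ is integrable with non-zero integral, then $w,\ldots,w^{(N-1)}$ are linearly independent, and Proposition \ref{prop:int} gives \eqref{int}. The rest of (1) is Proposition \ref{prop:Z}.

For (2), shrink the discs so that they miss both lines. For $\chi\in C_c^\infty(\R)$, Laplace inversion and Fubini's theorem give
\[
\int_\R\chi\;Q(-\partial,u)w\,\dv x=\sum_{m=1}^2\int_\R\big(Q(\partial,u)\chi\big)w_m\,\dv x=\sum_{m=1}^2\int_{c_m+i\R}\frac{\dv v}{2\pi i}\,Q(v,u)\widehat\chi(-v)\widehat w_m(v).
\]
The last integrals converge absolutely, because $\widehat w_m$ is bounded and $\widehat\chi$ decays rapidly on the lines. Insert this in \eqref{bezout} and test against $\eta(y)$. The term $P(u)/(v-u)$ in $Q$ contributes nothing, since $\widehat\eta(u)/((v-u)T(u))$ is analytic in the discs. What remains is \eqref{formula}. \qed

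\section{Kernels with rank one displacement}\label{sec:converse}

\subsection{The displacement of a double contour integral}

\begin{proposition}\label{prop:disp}
Every kernel of the form \eqref{DCI} satisfies \eqref{disp}.
\end{proposition}

\begin{proof}
We have $\widehat{\chi'}(-v)=v\widehat\chi(-v)$ and $\widehat{\eta'}(u)=-u\widehat\eta(u)$. Adding \eqref{weak} for $(\chi',\eta)$ and for $(\chi,\eta')$ gives
\[
\langle(\partial_x+\partial_y)K,\chi\otimes\eta\rangle=-\int_\Sigma\dv u\int_\Gamma\dv v\;\alpha(v)\widehat\chi(-v)\,\beta(u)\widehat\eta(u),
\]
with absolute convergence. If this bilinear form is not zero, Tonelli's theorem shows that both single integrals converge for all $\chi$ and $\eta$. The form is then their product.
\end{proof}

The next argument is a version of the classical lemma on rank one commutators; see \cite{La}.

\begin{proposition}\label{prop:dich}
Let $K(x,y)=\sum_{j=1}^r\psi_j(x)\phi_j(y)$ be locally integrable and satisfy \eqref{disp}, with both families linearly independent. Then the span of one of the two families is invariant under $\partial$. In particular, it consists of exponential polynomials.
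\end{proposition}

\begin{proof}
The $\phi_j$ are linear combinations of typical sections $K(x,\cdot)$, so they are locally integrable, and likewise the $\psi_j$. By \eqref{disp},
\begin{equation}\label{dispsum}
\sum_j\big(\psi_j'\otimes\phi_j+\psi_j\otimes\phi_j'\big)=f\otimes g .
\end{equation}
Suppose that the span of the $\psi_j$ is not invariant. Then some test function $\chi$ annihilates all $\psi_j$ but not all $\psi_j'$. Testing \eqref{dispsum} against $\chi(x)$ gives $\langle f,\chi\rangle g=\sum_j\langle\psi_j',\chi\rangle\phi_j\ne0$. So $g$ lies in the span of the $\phi_j$.

Now let $\eta$ be a test function which annihilates all $\phi_j$. Testing \eqref{dispsum} against $\eta(y)$ gives $\sum_j\langle\phi_j',\eta\rangle\psi_j=0$, so $\eta$ annihilates all $\phi_j'$. Hence every $\phi_j'$ lies in the span of the $\phi_j$.
\end{proof}

\subsection{Reduction to rank $N$}
The two results of this subsection do not use \eqref{disp}. Call an $N$-element set $X\subset I$ \emph{good} if the matrix $K(X,X)=[K(s,t)]_{s,t\in X}$ is invertible. For good $X$, define
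\[
R(x,y)=K(x,y)-K(x,X)K(X,X)^{-1}K(X,y).
\]
Good sets have positive measure, since $\rho_N=N!\,p$. If $R$ vanishes a.e.\ on $I^2$ and a.e.\ on the diagonal, then $K$ has the form \eqref{proj}. Both families are then linearly independent because $\rho_N\not\equiv0$, but they are not yet known to be biorthogonal.

\begin{proposition}\label{prop:analytic}
If a correlation kernel of an $N$-point ensemble satisfies (ii), then $R=0$ for almost every good $X$.
\end{proposition}

\begin{proof}
Suppose that $K$ is analytic in $y$. For almost every good $X$, the identities $\rho_{N+1}=\rho_{N+2}=0$ and the Schur complement formula give
\[
R(x,x)=0\quad\text{for a.e. }x,\qquad R(x,y)R(y,x)=0\quad\text{for a.e. }(x,y),
\]
and $R(x,\cdot)$ is analytic for a.e.\ $x$. Let $S$ be the set of $x$ for which $R(x,\cdot)$ is not the zero function. Then $R(x,y)\ne0$ a.e.\ on $S\times I$, so $R(x,y)R(y,x)\neq0$ a.e.\ on $S\times S$. Hence $S$ is a null set.
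\end{proof}

For continuous kernels, we adapt the potential argument used in weighted matroid intersection \cite{Fr}.

\begin{proposition}\label{prop:cont}
If a correlation kernel of an $N$-point ensemble satisfies (iii), then $R=0$ for every good $X$.
\end{proposition}

\begin{proof}
By continuity, all principal minors of $K$ of order greater than $N$ vanish. It suffices to prove that $R(x,y)=0$ for distinct $x,y\in I\setminus X$.

Call $s,t\in I$ \emph{neighbors} if there is a set $Y$ of $N-1$ points such that $Y\cup\{s\}$ and $Y\cup\{t\}$ are both good. By (iii), all points sufficiently close to $s$ are neighbors of $s$. Since $I$ is connected, $x$ and $y$ are joined by a finite chain of neighbors. Let $S$ be a finite set containing $X$, this chain, and the sets $Y$ used along it.

Write $M=K(S,S)$ in blocks according to $X$ and $S\setminus X$, and form its principal pivot transform
\[
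B=\begin{pmatrix}M_{11}^{-1}&-M_{11}^{-1}M_{12}\\ M_{21}M_{11}^{-1}&M_{22}-M_{21}M_{11}^{-1}M_{12}\end{pmatrix}.
\]
Then $B_{xy}=R(x,y)$. By Tucker's identity, see \cite{Ts}, the principal minors of $B$ are
\[
\det B_L=\det M_{X\triangle L}/\det M_X,\qquad L\subseteq S .
\]
Put $\epsilon=-1$ on $X$, $\epsilon=1$ on $S\setminus X$, and $\epsilon(L)=\sum_{s\in L}\epsilon(s)$. Since $|X\triangle L|=N+\epsilon(L)$, we have $\det B_L=0$ whenever $\epsilon(L)>0$.

Consider the directed graph on $S$ with an arc $s\to t$ whenever $B_{st}\ne0$, loops included. Give this arc the weight $(\epsilon(s)+\epsilon(t))/2$. A cycle with vertex set $L$ then has weight $\epsilon(L)$.

\emph{Step 1: no cycle has positive weight.} Otherwise, take a positive cycle $C$ with the fewest vertices, and let $L$ be its vertex set. It contributes a non-zero term to $\det B_L=0$, so another permutation $C'$ of $L$ also consists of arcs. If $C'$ had several cycles, one of them would be positive and shorter than $C$. So $C'$ is a single cycle.

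Take an arc $s\to t$ of $C'$ which is not in $C$, and close it by following $C$ from $t$ to $s$. This gives a cycle shorter than $C$. After its removal from the multigraph $C+C'$, every vertex still has equal in-degree and out-degree, so the remainder splits into cycles. We have thus split $C+C'$, of weight $2\epsilon(L)$, into cycles of which at most one visits all of $L$. The shorter ones have total weight at least $\epsilon(L)>0$, which contradicts the choice of $C$.

\emph{Step 2: a potential.} Let $h(t)$ be the largest weight of a walk ending at $t$. It is finite by Step 1, and
\begin{equation}\label{pot}
h(t)-h(s)\ge\tfrac12\big(\epsilon(s)+\epsilon(t)\big)\qquad\text{for every arc }s\to t .
\end{equation}
Let $X'\subseteq S$ be good and put $L=X\triangle X'$. Then $\epsilon(L)=0$ and $\det B_L\ne0$, so some permutation of $L$ consists of arcs. When \eqref{pot} is summed over these arcs, both sides give $0$. So equality holds on each of them. Checking the possible signs of $\epsilon(s)$ and $\epsilon(t)$, we see that equality implies
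\[
h(t)^2-h(s)^2=\epsilon(s)h(s)+\epsilon(t)h(t).
\]
Summing again gives $\sum_{s\in L}\epsilon(s)h(s)=0$, that is, $\sum_{X'}h=\sum_Xh$.

It follows that $h$ is constant along our chain of neighbors, so $h(x)=h(y)$. An arc $x\to y$ would give $h(y)\ge h(x)+1$ by \eqref{pot}. Hence $R(x,y)=0$.
\end{proof}

\subsection{Biorthogonality}

\begin{proposition}\label{prop:bio}
Let $K(x,y)=\sum_{j=1}^N\psi_j(x)\phi_j(y)$ be a correlation kernel of an $N$-point ensemble $p$, with real analytic $\phi_j$. Then all $\phi_j\psi_k$ are integrable, and $\int_I\phi_j\psi_k=\delta_{jk}$.
\end{proposition}

\begin{proof}
We have $N!\,p=\det[\phi_j(x_k)]\det[\psi_j(x_k)]$, so Proposition \ref{prop:int} gives the integrability. For bounded measurable $h$, let $G[h]$ be the matrix with entries $\int_Ih\phi_j\psi_k$. We compute $\int p\prod_jh(x_j)$ in two ways. By Andr\'eief's identity it equals $\det G[h]$. By \eqref{corr} and the Cauchy--Binet formula it also equals
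\[
\sum_{n=0}^N\frac1{n!}\int_{I^n}\rho_n\prod_{j=1}^n(h(x_j)-1)\,\dv x_j=\det\big(\mathrm{Id}+G[h-1]\big).
\]
Put $M=\mathrm{Id}-G[1]$ and replace $h$ by $th$. Then
\[
\det\big(M+tG[h]\big)=t^N\det G[h]\qquad\text{for all }t\in\C .
\]
Suppose that $M$ has rank $r\geq1$. Setting $t=0$ shows that $r<N$. Multiply on both sides by invertible matrices which bring $M$ to the form $\mathrm{diag}(\mathrm{Id}_r,0)$. The coefficient of $t^{N-r}$, which must vanish, is then a non-zero multiple of
\[
\int_{I^{N-r}}\det[\tilde\phi_j(x_k)]_{j,k=1}^{N-r}\det[\tilde\psi_j(x_k)]_{j,k=1}^{N-r}\prod_{k=1}^{N-r}h(x_k)\,\dv x_k .
\]
Here the $\tilde\phi_j$ are linearly independent combinations of the $\phi_j$, and the $\tilde\psi_j$ are linearly independent combinations of the $\psi_j$. The product of the two determinants is symmetric and $h$ is arbitrary, so by polarization this product vanishes a.e. This contradicts Proposition \ref{prop:int}. Hence $M=0$.
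\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
By Proposition \ref{prop:disp} we may assume \eqref{disp}. By Proposition \ref{prop:dich}, (i) implies (ii). So in all three cases, Propositions \ref{prop:analytic} and \ref{prop:cont} give $K(x,y)=\psi(x)^{\mathsf T}\phi(y)$, where $\phi$ and $\psi$ each have $N$ linearly independent components.

By Proposition \ref{prop:dich}, after transposing $K$ if necessary, $\phi'=A\phi$ for a constant matrix $A$. Thus $\phi$ extends to a nowhere vanishing analytic function on $\R$. Its components span $\E=\ker P(\partial)$, where $P$ is the characteristic polynomial of $A$. By Proposition \ref{prop:bio}, $K$ is the projection kernel: writing $\psi_\ell=\ell^{\mathsf T}\psi$ for $\ell\in\C^N$, we have $\int_I\phi\,\psi_\ell=\ell$.

Equation \eqref{dispsum} now reads $\sum_k(\psi'+A^{\mathsf T}\psi)_k\otimes\phi_k=f\otimes g$. Hence $\psi'+A^{\mathsf T}\psi=f\,\mathbf c$ for some $\mathbf c\in\C^N$. Let $H=\{\ell:\ell^{\mathsf T}\mathbf c=0\}$. For $\ell\in H$, the function $\psi_\ell$ is locally absolutely continuous, and
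\begin{equation}\label{chain}
-\psi_\ell'=\psi_{A\ell}.
\end{equation}
For such $\ell$, the derivative $(\phi\psi_\ell)'=A\phi\,\psi_\ell-\phi\,\psi_{A\ell}$ is integrable, with integral $A\ell-A\ell=0$. So $\phi\psi_\ell$ has the same limit at both ends of $I=(x_-,x_+)$. At an infinite end this limit is zero, because $\phi\psi_\ell$ is integrable. At a finite end $\psi_\ell$ itself has a limit, because $\phi\neq0$ there. If $I$ is bounded, we obtain
\begin{equation}\label{bdry}
\psi_\ell(x_-)\phi(x_-)=\psi_\ell(x_+)\phi(x_+),\qquad\ell\in H.
\end{equation}

We need the following standard fact about cyclic vectors.

$(*)$ \emph{Let $V$ be an $A$-invariant subspace of dimension $d\geq1$ such that $V\cap H$ contains no eigenvector of $A$. Then $V$ has a basis $\ell,A\ell,\ldots,A^{d-1}\ell$ whose first $d-1$ elements lie in $H$.}

Indeed, the $d-1$ linear conditions have a solution $\ell\in V\setminus\{0\}$. If the $d$ vectors were dependent, the first $d-1$ of them would span an invariant subspace of $V\cap H$, and this subspace would contain an eigenvector.

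\emph{Case 1: $I$ is unbounded, or $\phi(x_-)$ and $\phi(x_+)$ are linearly independent.} Then $\psi_\ell$ vanishes at every finite endpoint of $I$, for all $\ell\in H$. Suppose that $\ell\in H$ is an eigenvector of $A$ with eigenvalue $a$. By \eqref{chain}, $\psi_\ell$ is a non-zero multiple of $e^{-ax}$, so $I$ has no finite endpoint. But $e^{ax}\in\E$, so $e^{ax}\psi_\ell$ is a non-zero constant which is integrable over $\R$. This is absurd.

So $(*)$ applies with $V=\C^N$. Put $w=\psi_\ell$. By \eqref{chain}, $(-\partial)^kw=\psi_{A^k\ell}$ for $0\le k\le N-1$, and these functions have the same span as the $\psi_j$. At each finite endpoint, $w,\ldots,w^{(N-2)}$ vanish. Also $w^{(N-1)}$ is integrable near such an endpoint, since $\phi w^{(N-1)}$ is. Hence the extension of $w$ by zero belongs to $W_{\rm loc}^{N-1,1}(\R)$, and (A) holds.

\emph{Case 2: $I$ is bounded and $\phi(x_+)=\kappa\phi(x_-)$.} Since $\phi'=A\phi$, we have $\phi(x+x_+-x_-)=\kappa\phi(x)$ for all $x\in\R$. So the zeros $a_j$ of $P$ are simple, and $e^{a_j(x_+-x_-)}=\kappa$. Change bases so that $\phi_j=e^{a_jx}$, which makes $A$ diagonal. Order the indices so that $\mathbf c_j\ne0$ exactly for $j\le d$.

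For $j>d$, \eqref{chain} shows that $\psi_j$ is a multiple of $e^{-a_jx}$. If $d\ge1$, apply $(*)$ to the span of the first $d$ coordinate vectors, and put $w=\psi_\ell$. Then $w,\ldots,w^{(d-1)}$ have the same span as $\psi_1,\ldots,\psi_d$. They are integrable over $I$, and \eqref{bdry} gives the boundary conditions in (B). \qed

\section{Orthogonal polynomial ensembles}\label{sec:OPE}

We now prove Theorem \ref{thm:OPE}. Let $\Pol_k$ be the space of polynomials of degree at most $k$.

\subsection{The four classical weights}
Take the following data, with $w=0$ outside $I$.
\[
\begin{array}{l|c|c|c|c}
&I&\sigma(x)&a_j&w(x)\\\hline
\text{Gaussian}&\R&x&0&e^{-x^2}\\
\text{Laguerre}&(0,\infty)&x&0&x^{N-1+\nu}e^{-x}\\
\text{Jacobi}&(-\infty,0)&e^x&j-1&e^{(\mu+1)x}(1-e^x)^{N-1+\nu}\\
\text{Cauchy}&(-\frac\pi2,\frac\pi2)&\tan x&i(2j-N-1)&e^{bx}(\cos x)^{N-1+\nu}
\end{array}
\]
In each case $w\in W^{N-1,1}_{\rm loc}(\R)$, because $\nu>-1$. On $I$ we have $\E=U\,\Pol_{N-1}(\sigma)$, with $U=1$ in the first three rows and $U=(\cos x)^{N-1}$ in the last.

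Differentiation shows that $w,\ldots,w^{(N-1)}$ lie in $\widetilde U\,\Pol_{N-1}(\sigma)$, where $\widetilde U=\omega(\sigma)\sigma'/U$. They are linearly independent: in the first row the polynomials have distinct degrees, and in the others the functions have distinct orders at a finite endpoint. So the ensemble is of derivative type in the variable $x$, and Theorem \ref{thm:direct} applies. For a M\"obius image, compose $\sigma$ with the M\"obius map.

\subsection{Reduction to Pearson's equation}
Conversely, suppose that \eqref{OPE}, written in the variable $x$, has a kernel $K$ of the form \eqref{DCI}.

\emph{Step 1: $K$ has finite rank.} We compare cycles of length two and three, as in \cite{St,Ma}. Let $\pi_k$ be the orthonormal polynomials for $\omega$, and put $\widetilde\omega=\omega(\sigma)|\sigma'|$. The symmetric kernel
\[
K_0(x,y)=\sqrt{\widetilde\omega(x)\widetilde\omega(y)}\sum_{k=0}^{N-1}\pi_k(\sigma(x))\pi_k(\sigma(y))
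\]
is a correlation kernel of the same ensemble, and it is non-zero a.e. By \eqref{corr} for $n=1,2$, we have $K(x,x)=K_0(x,x)$ and $K(x,y)K(y,x)=K_0(x,y)^2$ a.e.

Put $\tau=K_0(x,y)K_0(y,z)K_0(z,x)$. The two numbers $K(x,y)K(y,z)K(z,x)$ and $K(y,x)K(z,y)K(x,z)$ have product $\tau^2$, and by \eqref{corr} for $n=3$ their sum is $2\tau$. So both equal $\tau$ a.e. Fixing a typical $z$ and setting $h(x)=K_0(z,x)/K(z,x)$, we get $K(x,y)=h(x)K_0(x,y)/h(y)$ a.e.

Theorem \ref{thm:converse} therefore applies. It shows that the two spans of $K$ are
\[
\E=U\,\Pol_{N-1}(\sigma),\qquad\F=\widetilde U\,\Pol_{N-1}(\sigma),\qquad\text{with }U\widetilde U=\widetilde\omega,
\]
where $\E=\ker P(\partial)$ for some $P$. In both cases (A) and (B), $\F$ has a subspace $\F_0$ of dimension $N-1$ whose elements are locally absolutely continuous, with derivatives in $\F$. In case (A) we take for $\F_0$ the span of $w,\ldots,w^{(N-2)}$, so that its elements vanish at the finite endpoints of $I$. Write $\F_0=\widetilde U\,V(\sigma)$ with $V\subset\Pol_{N-1}$.

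\emph{Step 2: the coordinate.} We may take $U\in\E$. It has no zeros on $I$, since $\E$ contains an exponential. Thus $\sigma=(U\sigma)/U$ is analytic, and $\widetilde U$ is continuous and has no zeros. Define functions $m,n$ on $J$ by $\sigma'=m(\sigma)$ and $U'/U=n(\sigma)$. The function $m$ is real and has no zeros on $J$.

Since $\E$ is invariant under $\partial$, the operator $\mathcal L=m\partial_s+n$ preserves $\Pol_{N-1}$. Applying it to $1$ and $s$ shows that $m$ and $n$ are polynomials. Applying it to $s^{N-1}$ and $s^{N-2}$ shows that $(N-1)m+sn$ and $(N-2)m+sn$ have degree at most $2$. Hence $\deg m\le2$ and $\deg n\le1$.

\emph{Step 3: the weight.} Take $q\in V\setminus\{0\}$. Since $(\widetilde Uq(\sigma))'\in\F$, the function $\widetilde U$ is $C^1$ outside a finite set, and there $\widetilde U'/\widetilde U=(n+r)(\sigma)$ for a rational function $r$. For every $q\in V$ we then have $(\widetilde Uq(\sigma))'=\widetilde U\,(\mathcal Lq+rq)(\sigma)$. Hence $rV\subset\Pol_{N-1}$.

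Write $r=r_1/r_2$ in lowest terms, and let $\delta=\max(\deg r_1,\deg r_2)$. Then $V\subset r_2\Pol_{N-1-\delta}$, and $\dim V=N-1$ forces $\delta\le1$. If $r$ has a finite pole $\gamma$, then
\begin{equation}\label{Vgamma}
V=\{q\in\Pol_{N-1}:q(\gamma)=0\}.
\end{equation}
The logarithmic derivative of $U\widetilde U=\omega(\sigma)|m(\sigma)|$ gives
\begin{equation}\label{pearson}
m\,\omega'/\omega=r+2n-m'.
\end{equation}
The left hand side is real, so such a pole $\gamma$ is real. It lies outside $J$, since otherwise $\omega$ would tend to $0$ or $\infty$ at $\gamma$.

\emph{Step 4: the endpoints.} Suppose that $\gamma$ is a finite endpoint of $J$ with $m(\gamma)\ne0$. Since $\dv x=\dv s/m(s)$, it corresponds to a finite endpoint $x_0$ of $I$. Case (B) is impossible here. In that case $\sigma$, a quotient of two elements of $\E$, has the same limit in $\C\cup\{\infty\}$ at both ends of $I$, which forces $J=\R$.

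So we are in case (A), and the elements of $\F_0$ vanish at $x_0$. If $\gamma$ is not a pole of $r$, then $\widetilde U$ has a non-zero limit at $x_0$, and \eqref{Vgamma} holds. If $\gamma$ is a pole of $r$, then \eqref{Vgamma} holds by Step 3.

\emph{Step 5: normalization.} Suppose that $r$ has a finite pole, or that $J$ has a finite endpoint at which $m\neq0$. Then \eqref{Vgamma} holds for a real $\gamma\notin J$, and we replace $s$ by $1/(s-\gamma)$. This preserves the hypotheses and leaves $I$, $K$ and $\F_0$ unchanged. It multiplies $\widetilde U$ by $(\sigma-\gamma)^{N-1}$ and turns $V$ into $\Pol_{N-2}$. The new $V$ contains the constants, so it is not of the form \eqref{Vgamma}. By Steps 3 and 4 in the new variable, neither situation occurs any more.

After a M\"obius map, therefore, $J$ is a connected component of $\{s\in\R:m(s)\ne0\}$, and $r$ is a polynomial of degree at most $1$. So \eqref{pearson} is Pearson's equation: $m\omega'/\omega$ is a polynomial of degree at most $1$.

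\subsection{Proof of Theorem \ref{thm:OPE}}
It remains to solve this equation. After an affine change of $s$, $m$ is a constant multiple of $1$, $s$, $s^2$, $s(1-s)$ or $1+s^2$. Up to constant factors, and with real parameters, the solutions are respectively
\[
e^{c_1s+c_2s^2},\qquad |s|^{c_1}e^{c_2s},\qquad |s|^{c_1}e^{c_2/s},\qquad|s|^{c_1}|1-s|^{c_2},\qquad(1+s^2)^{c_1}e^{c_2\arctan s}.
\]
The map $s\mapsto1/s$ turns the third family into the second. In the fourth family, $s\mapsto1/s$ or $s\mapsto1/(1-s)$ maps an unbounded component $J$ onto $(0,1)$ and preserves the family. Finiteness of the moments up to order $2N-2$, followed by a last affine change, leaves exactly the weights and parameter ranges in the theorem. \qed

\begin{thebibliography}{99}
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, \emph{Ann. Probab.} 33 (2005), 1643--1697.
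\bibitem{Bo1} A. Borodin, Biorthogonal ensembles, \emph{Nuclear Phys. B} 536 (1999), 704--732.
\bibitem{Bo2} A. Borodin, Loop-free Markov chains as determinantal point processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 19--28.
\bibitem{Bot} T. Bothner, A Riemann--Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels, arXiv:2205.15007.
\bibitem{BH} E. Br\'ezin and S. Hikami, Correlations of nearby levels induced by a random potential, \emph{Nuclear Phys. B} 479 (1996), 697--706.
\bibitem{CC} M. Cafasso and T. Claeys, Biorthogonal measures, polymer partition functions, and random matrices, arXiv:2401.10130.
\bibitem{CZ} T. Claeys and J. Zhang, Biorthogonal ensembles of derivative type, arXiv:2601.18427.
\bibitem{FKK} Y.-P. F\"orster, M. Kieburg and H. K\"osters, Polynomial ensembles and P\'olya frequency functions, arXiv:1710.08794.
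\bibitem{Fr} A. Frank, A weighted matroid intersection algorithm, \emph{J. Algorithms} 2 (1981), 328--336.
\bibitem{Ki} M. Kieburg, Additive matrix convolutions of P\'olya ensembles and polynomial ensembles, \emph{Random Matrices Theory Appl.} 9 (2020).
\bibitem{KK} M. Kieburg and H. K\"osters, Exact relation between singular value and eigenvalue statistics, \emph{Random Matrices Theory Appl.} 5 (2016).
\bibitem{KLZF} M. Kieburg, S.-H. Li, J. Zhang and P.J. Forrester, Cyclic P\'olya ensembles on the unitary matrices and their spectral statistics, arXiv:2012.11993.
\bibitem{KR} A.B.J. Kuijlaars and P. Rom\'an, Spherical functions approach to sums of random Hermitian matrices, \emph{Int. Math. Res. Not.} (2019), 1005--1029.
\bibitem{KZ} A.B.J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, \emph{Comm. Math. Phys.} 332 (2014), 759--781.
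\bibitem{La} T.J. Laffey, Simultaneous triangularization of matrices: low rank cases and the nonderogatory case, \emph{Linear Multilinear Algebra} 6 (1978), 269--305.
\bibitem{Ma} H. Sapranidis Mantelos, Determinantally equivalent nonzero functions, arXiv:2302.02471.
\bibitem{St} M. Stevens, Equivalent symmetric kernels of determinantal point processes, arXiv:1905.08162.
\bibitem{TW} C.A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994), 151--174.
\bibitem{Ts} M.J. Tsatsomeros, Principal pivot transforms: properties and applications, \emph{Linear Algebra Appl.} 307 (2000), 151--165.
\bibitem{WW} D. Wang and T. Wolfs, Invariant pseudo-unitary matrix ensembles and local statistics and conductance fluctuations of the DMPK ensemble, arXiv:2610.27532.
\bibitem{Wo} T. Wolfs, Multiple orthogonal polynomial ensembles of derivative type, arXiv:2503.17832.
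\end{thebibliography}

\end{document}
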